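\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bom}{\boldsymbol{\omega}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title[A short proof of rigidity for internal waves]{A short proof of rigidity for three-dimensional internal waves with constant vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper concerns steady internal waves in a three-dimensional channel whose two layers carry constant, nonzero, parallel vorticities. Chen, Fan, Walsh, and Wheeler showed that such a wave, if its velocity is bounded, is two dimensional unless the densities agree and the flow belongs to an explicit family of shear flows. We give a short, self-contained proof of their theorem. It rests on one identity for the Hessian of the pressure, which shows that a planar flow with nonzero constant vorticity is either affine or determined up to sign by its pressure. This replaces the comparison of streamlines in the original proof, together with the case distinctions that it requires.
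\end{abstract}

\maketitle

\section{Introduction}

A current whose speed varies linearly with depth is the simplest model of shear in the ocean, and it leads to the study of water waves with constant vorticity. In two dimensions, steady rotational waves exist in abundance; see Constantin and Strauss \cite{CS} and the survey \cite{survey}. Far fewer are known in three dimensions. Doubly periodic examples have been constructed on Beltrami flows \cite{LSW,Seth} and with small vorticity \cite{SVW}, while Seth, Varholm, Wahl\'en, and Weber \cite{SVWW} have found an obstruction to the bifurcation of symmetric ones from non-uniform shear flows.

Constant vorticity is especially restrictive. Constantin and Kartashova \cite{CK} and Constantin \cite{Con} proved that it forces the flow beneath a surface wave train to be two dimensional. Wahl\'en \cite{Wah} extended this to general steady surface waves, and Martin \cite{Mar18} to time-dependent ones. The corresponding theorem for steady waves on the interface between two fluids is due to Chen, Fan, Walsh, and Wheeler \cite{CFWW}; for time-dependent two-layer flows, see \cite{Mar23}. An interface is harder to treat than a free surface because the pressure along it is unknown, and indeed some three-dimensional solutions do exist.

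The purpose of the present paper is to give a simpler proof of the theorem of \cite{CFWW}, under the same hypotheses and using only textbook facts.

\subsection{Formulation}
We work in a frame traveling with the wave, with $z$ as the vertical coordinate. Two fluids of constant densities $\rho_1,\rho_2>0$ occupy the layers
\[
\Omega_1:=\{(x,y,z): -h_1<z<\eta(x,y)\},\qquad
\Omega_2:=\{(x,y,z): \eta(x,y)<z<h_2\},
\]
where $h_1,h_2>0$, $\eta\in C^1(\R^2)$, and $-h_1<\inf\eta\le\sup\eta<h_2$. For $j=1,2$, the velocity $\bu_j=(u_j,v_j,w_j)$ and pressure $P_j$ are of class $C^1(\overline{\Omega_j})$ and satisfy
\begin{subequations}\label{problem}
\begin{alignat}{2}
\rho_j(\bu_j\cdot\nabla)\bu_j&=-\nabla P_j-(0,0,\rho_jg) &\qquad&\text{in }\Omega_j,\label{momentum}\\
\nabla\cdot\bu_j&=0 &&\text{in }\Omega_j,\label{div}\\
u_j\eta_x+v_j\eta_y&=w_j &&\text{on }z=\eta(x,y),\label{kinematic}\\
P_1&=P_2 &&\text{on }z=\eta(x,y),\label{dynamic}\\
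w_1&=0 &&\text{on }z=-h_1,\label{bed}\\
w_2&=0 &&\text{on }z=h_2.\label{lid}
\end{alignat}
\end{subequations}
Here $g>0$ is the acceleration of gravity. We assume throughout that each vorticity
\[
\bom_j:=\nabla\times\bu_j=(\alpha_j,\beta_j,\gamma_j)
\]
is a constant vector.

The problem is invariant under rotations about the $z$-axis. We call a solution \emph{two dimensional} if, after such a rotation, $\eta$, $\bu_j$, and $P_j$ do not depend on $y$ and $v_1,v_2$ are constant. These constants need not vanish, since changing them turns one such solution into another.

\subsection{Main results}
Both of the following theorems are from \cite{CFWW}. The first, whose one-fluid version goes back to \cite{Wah}, constrains the direction of the vorticity.

\begin{theorem}\label{thm vorticity}
If a solution of \eqref{problem} has bounded velocity and constant vorticity in each layer, then $\gamma_1=\gamma_2=0$.
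\end{theorem}

When $\rho_1=\rho_2$, all horizontal shear flows share the same hydrostatic pressure. Consequently
\begin{equation}\label{shear}
\bu_j=(\beta_jz+k_j,0,0)\quad(j=1,2),\qquad \eta=H(y)
\end{equation}
solves \eqref{problem} for any constants $k_j$ and any $C^1$ profile $H$ that stays away from the walls. The main theorem says that there are no other three-dimensional examples.

\begin{theorem}[Rigidity]\label{thm rigidity}
Suppose that a solution of \eqref{problem} has the following properties:
\begin{enumerate}[label=\rm(\roman*)]
\item the vorticities $\bom_1$, $\bom_2$ are nonzero constant vectors, parallel to each other;
\item the velocities $\bu_1$, $\bu_2$ are bounded.
\end{enumerate}
Then either the solution is two dimensional, or $\rho_1=\rho_2$ and, after a rotation about the $z$-axis, it is given by \eqref{shear}.
\end{theorem}

Our starting point is an idea of Wahl\'en \cite{Wah} that is also used in \cite{CFWW}. Each layer projects along the vortex lines to a planar Euler flow. If $\eta$ depends on $y$, the two projections overlap, and on the overlap the two flows have the same pressure. From there, the proof in \cite{CFWW} uses the kinematic conditions to show that the flows have the same streamlines, arguing separately according to whether $v_1$ and $v_2$ vanish. It then analyzes the functional relation between the stream functions, in further cases, to show that the pressure is hydrostatic. (Our comparisons are with the 2022 preprint of that paper.)

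We use the pressure alone. In terms of the complex velocity $q=\sqrt\rho\,(u-iw)$ and the operator $\partial=\frac12(\partial_x-i\partial_z)$, a planar flow with constant vorticity satisfies
\[
-2\,\partial^2P=\bar q\,\partial^2q,
\]
and the factor $\partial^2q$ is holomorphic. It follows in a few lines that two flows with the same pressure are both affine, or else have the same density and the same velocity up to sign. Affine flows lead directly to \eqref{shear}, so this settles the case $\rho_1\ne\rho_2$. In the remaining case the two flows fit together into one, and Liouville's theorem applies once we know that the projections cover the whole strip $-h_1<z<h_2$. This covering property is also used in \cite{CFWW}, but without proof. It is not automatic, as $\eta(x,\cdot)$ could be constant for some $x$ and not for others, and we establish it in Lemma~\ref{lem overlap}. The concluding appeals to Liouville's theorem and Burgers' equation are essentially those of \cite{CFWW}.

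\section{Dimension reduction}

In this section we show that the vorticity is horizontal and that the flow in each layer is planar. The first fact requires only a computation of the circulation.

\begin{proof}[Proof of Theorem~\ref{thm vorticity}]
The layer $\Omega_j$ contains a horizontal plane. Stokes' theorem on a disc of radius $r$ in that plane gives $\pi r^2|\gamma_j|\le 2\pi r\sup|\bu_j|$. Now let $r\to\infty$.
\end{proof}

From here on we assume the hypotheses of Theorem~\ref{thm rigidity}, and rotate the axes so that
\[
\bom_j=(0,\beta_j,0),\qquad \beta_j\neq0\qquad(j=1,2).
\]
Put $m(x):=\inf_y\eta(x,y)$ and $M(x):=\sup_y\eta(x,y)$. The projections of the layers to the $xz$-plane are the connected open sets
\[
\tilde\Omega_1=\{(x,z):-h_1<z<M(x)\},\qquad \tilde\Omega_2=\{(x,z):m(x)<z<h_2\}.
\]
The next lemma and its proof follow \cite{Wah,CFWW}.

\begin{lemma}\label{lem planar}
The component $v_j$ is a constant $V_j$, while $u_j$, $w_j$, and $P_j$ are real-analytic functions of $(x,z)\in\tilde\Omega_j$ alone.
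\end{lemma}

\begin{proof}
Having zero divergence and constant curl, $\bu_j$ is harmonic. So it is real analytic, and by \eqref{momentum} so is $P_j$. The curl of \eqref{momentum} reads $\beta_j\partial_y\bu_j=0$. Together with $\alpha_j=\gamma_j=0$, this gives $\nabla v_j=0$, and then \eqref{momentum} gives $\partial_yP_j=0$. Finally, fix $x,y,y'$. The difference between the values of $(\bu_j,P_j)$ at $(x,y,z)$ and at $(x,y',z)$ is analytic on the interval of $z$ for which both points lie in $\Omega_j$. It vanishes for $z$ near the wall, and hence on the whole interval.
\end{proof}

Thus $(u_j,w_j,P_j)$ solves the planar steady Euler equations in $\tilde\Omega_j$, with gravity $g$, density $\rho_j$, and vorticity $\partial_zu_j-\partial_xw_j=\beta_j$.

\section{Rigidity of the wave}

We begin with the key lemma, which is local and involves no boundary conditions.

\begin{lemma}\label{lem pressure}
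Let $(u_1,w_1)$ and $(u_2,w_2)$ be smooth steady Euler flows on a connected open set $D\subset\R^2$, with gravity $g>0$, constant densities $\rho_j>0$, constant vorticities $\beta_j\ne0$, and a common pressure $P$. Then either both velocity fields are affine functions of $(x,z)$, or
\[
\rho_1=\rho_2\qquad\text{and}\qquad (u_1,w_1)=\pm(u_2,w_2),
\]
with the same sign throughout $D$.
\end{lemma}

\begin{proof}
Write $\partial:=\frac12(\partial_x-i\partial_z)$, $\bar\partial:=\frac12(\partial_x+i\partial_z)$, and
\[
q_j:=\sqrt{\rho_j}\,(u_j-iw_j),\qquad b_j:=\tfrac12\sqrt{\rho_j}\,\beta_j .
\]
The equations for the divergence and the vorticity combine to give $\bar\partial q_j=ib_j$. Hence $\partial\bar q_j=-ib_j$, and $F_j:=\partial^2q_j$ is holomorphic. Since $\sqrt{\rho_j}\,(u_j\partial_x+w_j\partial_z)=\bar q_j\partial+q_j\bar\partial$, the momentum equation is
\begin{equation}\label{complex euler}
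\bar q_j\,\partial q_j+ib_jq_j=-2\,\partial P+i\rho_jg .
\end{equation}
When we apply $\partial$, the terms containing $b_j$ cancel, leaving
\begin{equation}\label{key}
\bar q_1F_1=-2\,\partial^2P=\bar q_2F_2 .
\end{equation}
Applying $\bar\partial^2$ to \eqref{key} gives $|F_1|^2=|F_2|^2$.

If $F_1\equiv F_2\equiv0$, then all second derivatives of $q_1$ and $q_2$ vanish, and both flows are affine. Otherwise the meromorphic function $F_2/F_1$ has modulus one, so it is a constant $\lambda$, and \eqref{key} becomes $\bar q_1=\lambda\bar q_2$. Applying $\partial$ gives $b_1=\lambda b_2$. Therefore $\lambda$ is real, that is, $\lambda=\pm1$. The left side of \eqref{complex euler} is now the same for $j=1$ and $j=2$, whence $\rho_1=\rho_2$ and $(u_1,w_1)=\lambda(u_2,w_2)$.
\end{proof}

Return to the internal wave, and suppose that $\eta_y\not\equiv0$. Then the open set $\{x: m(x)<M(x)\}$ is not empty. Fix one of its component intervals $J$, and let
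\[
D:=\{(x,z):x\in J,\ m(x)<z<M(x)\}\subset\tilde\Omega_1\cap\tilde\Omega_2 .
\]
This set is open, and it is connected because $J$ and its vertical sections are. By the intermediate value theorem, every point of $D$ has the form $(x,\eta(x,y))$. So \eqref{dynamic} gives $P_1=P_2$ in $D$, and Lemma~\ref{lem pressure} applies.

If $(u_1,w_1)=\pm(u_2,w_2)$ in $D$, we may define a single field on $R:=J\times[-h_1,h_2]$ by
\begin{equation}\label{glued}
(u,w):=\begin{cases}(u_1,w_1)&\text{for }z<M(x),\\ \pm(u_2,w_2)&\text{for }z>m(x).\end{cases}
\end{equation}
It is bounded, harmonic, and divergence free, its vorticity is $\beta_1$, and $w=0$ on both walls. The next lemma, needed only when $\rho_1=\rho_2$, shows that $R$ is the whole strip.

\begin{lemma}\label{lem overlap}
If $(u_1,w_1)=\pm(u_2,w_2)$ in $D$, then $J=\R$.
\end{lemma}

\begin{proof}
Suppose that $J$ has a finite endpoint $a$. Then $\eta(a,y)=m(a)=M(a)$ for all $y$. Let $\psi$ be the stream function on $R$, so that $\psi_z=u$ and $\psi_x=-w$. It is Lipschitz, and thus extends to $\overline R$; we normalize it by $\psi(a,M(a))=0$. As in \cite{CFWW}, we write the kinematic condition \eqref{kinematic} for the lower fluid as a conservation law,
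\begin{equation}\label{conservation}
V_1\eta_y+\partial_x\big[\psi(x,\eta)\big]=0\qquad\text{in }J\times\R .
\end{equation}
We will show that $\psi\equiv0$ in $D$, which is impossible because $\Delta\psi=\beta_1\ne0$.

\emph{Step 1: $\psi(x,M(x))=\psi(x,m(x))=0$ for all $x\in\overline J$.}
We use the familiar device of taking maxima of solutions. Enumerate the rationals as $r_1,r_2,\dots$, and set $\eta_n(x,y):=\max_{k\le n}\eta(x,y+r_k)$. This function is locally Lipschitz. Wherever it is differentiable, it has the same gradient as a translate attaining the maximum, so it satisfies \eqref{conservation} almost everywhere. Integrating over a rectangle gives
\[
\int_0^1\psi(x,\eta_n(x,y))\,dy=V_1\int_a^x\big(\eta_n(s,0)-\eta_n(s,1)\big)\,ds .
\]
Since $\eta_n(x,y)\to M(x)$ pointwise and boundedly, the limit of this identity is $\psi(x,M(x))=0$. Minima give the statement for $m$.

\emph{Step 2: $u$ is small where $|\psi|$ is nearly maximal.}
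Let $c:=\sup_D|\psi|$ and $K:=\sup_D|u_z|$. The first is finite by Step~1. The second is finite as well: $u_z$ is bounded on bounded subsets of $R$ because $\bu_j\in C^1(\overline{\Omega_j})$, and it is bounded on the part of $D$ away from the endpoints of $J$ by the interior gradient estimate for harmonic functions. We claim the following form of Glaeser's inequality \cite{Gla}:
\begin{equation}\label{slow}
u^2\le 2K\,(c-|\psi|)\qquad\text{at every point of $D$ where }\psi\ne0 .
\end{equation}
Indeed, start at such a point with $u\neq0$, and move vertically in the direction in which $|\psi|$ increases. By Step~1, we reach a first zero of $u=\psi_z$ before leaving $D$. Along the way $|(u^2)_z|\le2K|\psi_z|$, and $\psi$ is monotone and changes by at most $c$ minus the initial value of $|\psi|$. Integration gives \eqref{slow}.

\emph{Step 3: $c=0$.}
Suppose that $c>0$, and take any point $(x_0,\eta(x_0,y_0))\in D$ at which $\psi$ has a value $\psi_0\ne0$. Follow the fluid particle through it:
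\[
\dot X=u(X,Z),\qquad X(0)=x_0,\qquad Y:=y_0+V_1t,\qquad Z:=\eta(X,Y).
\]
By \eqref{kinematic} we have $\dot Z=w(X,Z)$, so $\psi(X,Z)\equiv\psi_0$. In view of Step~1, the point $(X,Z)$ stays in $D$ and $X$ never reaches an endpoint of $J$. The motion is therefore defined for all $t\ge0$, and \eqref{slow} gives $|\dot X|\le\delta:=\sqrt{2K(c-|\psi_0|)}$. By \eqref{conservation},
\[
\frac{d}{dt}\int_a^{X}\eta(s,Y)\,ds=Z\dot X-\psi_0 .
\]
With $h:=\sup|\eta|$, the integral is at most $h(|x_0-a|+\delta t)$ in absolute value, and $|Z\dot X|\le h\delta$. Averaging over a long time interval, we find that
\[
|\psi_0|\le2h\delta=2h\sqrt{2K(c-|\psi_0|)} .
\]
This fails when the initial point is chosen with $|\psi_0|$ close enough to $c$.
\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem~\ref{thm rigidity}]
If $\eta_y\equiv0$, the solution is two dimensional by Lemma~\ref{lem planar}. So assume that $\eta_y\not\equiv0$, and let $J$ and $D$ be as above.

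We claim that both planar velocity fields are affine in $D$. If not, Lemmas~\ref{lem pressure} and~\ref{lem overlap} show that the field \eqref{glued} is defined on the whole strip. Its component $w$ is bounded and harmonic and vanishes on both walls, so $w\equiv0$ by repeated odd reflection and Liouville's theorem. But then $u_x=0$ and $u_z=\beta_1$, and the fields are affine after all.

By analyticity, $(u_j,w_j)$ is affine in all of $\tilde\Omega_j$. It is bounded on a horizontal line, and so is independent of $x$. Incompressibility, the conditions on the walls, and the value of the vorticity now give
\[
w_j=0,\qquad u_j=\beta_jz+k_j
\]
for some constants $k_j$. Hence $\partial_zP_j=-\rho_jg$, and since $P_1=P_2$ in $D$, we obtain $\rho_1=\rho_2$.

Finally, \eqref{kinematic} has become Burgers' equation
\[
(\beta_j\eta+k_j)\eta_x+V_j\eta_y=0\qquad\text{in }\R^2 .
\]
Thus $\eta$ is constant along the characteristics, which are straight lines with direction $(\beta_j\eta+k_j,V_j)$ when $V_j\ne0$. In that case, lines carrying different values of $\eta$ would intersect. As $\eta$ is not constant, it follows that $V_1=V_2=0$. The equation then says that $(\beta_1\eta+k_1)^2$ is independent of $x$, and by continuity so is $\eta$. The solution is therefore given by \eqref{shear}.
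\end{proof}

\section{Discussion}

We close with remarks on two questions raised in \cite[Section 4]{CFWW}.

\subsection*{Pressure reconstruction}
The first asks whether the pressure on an open set determines a planar flow of constant vorticity when the density and the vorticity are not known in advance, perhaps with the help of a known streamline. For nonzero vorticity, Lemma~\ref{lem pressure} gives an answer. Unless the flow is affine, the pressure determines the density, and it determines the velocity and the vorticity up to a common sign. No streamline is required. Neither qualification can be dropped: reversing a flow preserves its pressure, and all the flows $(\beta z+k,0)$ of a given density have the same pressure. Holomorphic functions are a standard tool in problems of this kind. In particular, Clamond, Labarbe, and Henry \cite{CLH} use them to recover a surface wave, together with its constant vorticity, from the pressure on the bed.

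\subsection*{Non-parallel vorticities}
The second asks what happens when $\bom_1$ and $\bom_2$ point in different directions. Theorem~\ref{thm vorticity} still holds, as does Lemma~\ref{lem planar} in coordinates adapted to each layer. However, the two planar flows then live in different vertical planes, so Lemma~\ref{lem pressure} does not apply. Our argument leaves this question open.

\begin{thebibliography}{99}

\bibitem{CFWW}
R.~M. Chen, L.~Fan, S.~Walsh, and M.~H. Wheeler, \emph{Rigidity of three-dimensional internal waves with constant vorticity}, J. Math. Fluid Mech. 25 (2023); preprint arXiv:2208.06477 (2022).

\bibitem{CLH}
D.~Clamond, J.~Labarbe, and D.~Henry, \emph{Recovery of steady rotational wave profiles from pressure measurements at the bed}, J. Fluid Mech. 961 (2023), R2.

\bibitem{Con}
A.~Constantin, \emph{Two-dimensionality of gravity water flows of constant nonzero vorticity beneath a surface wave train}, Eur. J. Mech. B Fluids 30 (2011), 12--16.

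\bibitem{CK}
A.~Constantin and E.~Kartashova, \emph{Effect of non-zero constant vorticity on the nonlinear resonances of capillary water waves}, Europhys. Lett. 86 (2009), 29001.

\bibitem{CS}
A.~Constantin and W.~Strauss, \emph{Exact steady periodic water waves with vorticity}, Comm. Pure Appl. Math. 57 (2004), 481--527.

\bibitem{Gla}
G.~Glaeser, \emph{Racine carr\'ee d'une fonction diff\'erentiable}, Ann. Inst. Fourier 13 (1963), 203--210.

\bibitem{survey}
S.~V. Haziot, V.~M. Hur, W.~A. Strauss, J.~F. Toland, E.~Wahl\'en, S.~Walsh, and M.~H. Wheeler, \emph{Traveling water waves --- the ebb and flow of two centuries}, Quart. Appl. Math. 80 (2022), 317--401.

\bibitem{LSW}
E.~Lokharu, D.~S. Seth, and E.~Wahl\'en, \emph{An existence theory for small-amplitude doubly periodic water waves with vorticity}, Arch. Ration. Mech. Anal. 238 (2020), 607--637.

\bibitem{Mar18}
C.~I. Martin, \emph{Non-existence of time-dependent three-dimensional gravity water flows with constant non-zero vorticity}, Phys. Fluids 30 (2018), 107102.

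\bibitem{Mar23}
C.~I. Martin, \emph{Liouville-type results for the time-dependent three-dimensional (inviscid and viscous) water wave problem with an interface}, J. Differential Equations 362 (2023).

\bibitem{Seth}
D.~S. Seth, \emph{Internal doubly periodic gravity-capillary waves with vorticity}, arXiv:2302.14848.

\bibitem{SVW}
D.~S. Seth, K.~Varholm, and E.~Wahl\'en, \emph{Symmetric doubly periodic gravity-capillary waves with small vorticity}, Adv. Math. 447 (2024).

\bibitem{SVWW}
D.~S. Seth, K.~Varholm, E.~Wahl\'en, and J.~Weber, \emph{Rigidity of symmetric doubly-periodic water waves near shear flows}, arXiv:2504.20221.

\bibitem{Wah}
E.~Wahl\'en, \emph{Non-existence of three-dimensional travelling water waves with constant non-zero vorticity}, J. Fluid Mech. 746 (2014), R2.

\end{thebibliography}

\end{document}
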